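\documentclass[aap,preprint]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ld}{\mathcal{L}^\dagger}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{A short proof of the time-change characterization of blowups in a mean-field neural network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{A short proof of blowup characterization}

\begin{abstract}
In the delayed Poissonian mean-field model of an integrate-and-fire network, the firing rate can diverge and a positive fraction of the neurons can spike at once.
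Taillefumier and Whitman characterized these dynamics by a fixed-point problem for a time change, which they solved through the first blowup.
Their proof uses an inhomogeneous renewal process, a family of regularized problems, and second-order asymptotics of the first-passage kernel.
Here, we prove both results without these tools.
One Laplace transform of the weak equation shows that the flux is a convolution of the cumulative resets with a smooth kernel.
The convolution gives the fixed-point problem, a direct contraction before the blowup, and a comparison inequality that determines the size of the blowup.
The argument covers all physical weak solutions, with no assumption on their form, and allows arbitrary measures as initial firing histories.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background}

The state of an integrate-and-fire neuron diffuses until it reaches a threshold.
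The neuron then spikes, moves the other neurons toward the threshold, and restarts from a reset value.
In the mean-field description of such networks, the firing rate may diverge in finite time \cite{CCP}, and a positive fraction of the neurons may spike simultaneously \cite{DIRT}.

Taillefumier and Whitman \cite{TW} introduced a model in which these blowups can be computed, the delayed Poissonian mean-field (dPMF) model.
Given parameters $\nu,\lambda,\Lambda,\epsilon>0$, the density of active neurons on $(0,\infty)$ formally obeys
\begin{equation}\label{eq:pde}
\partial_t p=\big(\nu+\lambda f(t)\big)\big(\partial_xp+\partial_x^2p/2\big)+f(t-\epsilon)\,\delta_\Lambda\,,\qquad p(t,0)=0\,,
\end{equation}
where the firing rate $f$ is the flux through zero and $\epsilon$ is a refractory period.
Let $F$ be the cumulative firing rate.
In the time $\sigma=\Phi(t)=\nu t+\lambda F(t)$, the drift and diffusion coefficients become constant, and a jump of $F$ becomes an interval on which the inverse time change $\Psi=\Phi^{-1}$ is flat.
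The main theorem of \cite{TW} characterizes $\Psi$ by a fixed-point problem.
A second theorem solves that problem through the first blowup.

\subsection{Motivation}

The proof in \cite{TW} has several layers.
The equation for the flux is derived from an inhomogeneous renewal process with forward and backward delays.
The return to the original time uses a chain rule for functions of bounded variation.
Local solutions are obtained from a family of regularized problems.
Finally, the positivity of the blowup size rests on the short-time asymptotics of a derivative of the first-passage density.

We know of no other proof for a fixed refractory period.
Sadun and Taillefumier \cite{ST} build on these results to construct global solutions at large $\lambda$.
Dou and Zhou \cite{DZ} independently used a time dilation for a related equation, with a different rule for blowups.
Papadopoulos and Taillefumier \cite{PT} prove global well-posedness for a more general drift when the refractory period has a smooth density.
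That hypothesis regularizes the resets and excludes \eqref{eq:pde}, where the resets can have atoms.
Our purpose is to show that \eqref{eq:pde} admits a short and self-contained treatment.

\subsection{Approach}

Let $G(\sigma)$ and $R(\sigma)$ be the cumulative flux and the cumulative resets in the new time.
Everything will follow from the identity
\[
G=(\text{flux of the initially active neurons})+h_\Lambda*R\,,
\]
where $h_\Lambda$ is the density of the passage time from $\Lambda$ to zero.
We use three properties of $h_\Lambda$.
It is smooth on the whole line, so $G$ is smooth however rough $R$ is.
It is small near zero, so the fixed-point map contracts before a blowup.
It is nonnegative, so resets can only prolong a blowup.

\subsection{Results}

We write $|\mu|$ for the mass of a measure $\mu$.
We write $H(\sigma,x)$ for the probability that a Wiener process with drift $-1$, started at $x>0$, has hit zero by time $\sigma$.

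\begin{definition}\label{def:init}
Initial conditions are nonnegative measures $p_0$ on $(0,\infty)$ and $f_0$ on $[-\epsilon,0)$ with $|p_0|+|f_0|=1$.
Set $F_0(t)=-f_0((t,0))$ and $\xi_0=-\nu\epsilon-\lambda|f_0|$.
Their time-changed versions are $q_0=p_0$ and, on $[\xi_0,0)$,
\[
\Psi_0(\sigma)=\inf\{t\in[-\epsilon,0)\mid \nu t+\lambda F_0(t)>\sigma\}\,,\qquad G_0=(\id-\nu\Psi_0)/\lambda\,.
\]
A function $\Psi$ on $[\xi_0,\infty)$ is \emph{admissible} if it extends $\Psi_0$, is nondecreasing, and is $1/\nu$-Lipschitz.
Its right-continuous inverse $\Phi$ and its backward delay $\eta$ are given by
\[
\Phi(t)=\inf\{\sigma\geq\xi_0\mid\Psi(\sigma)>t\}\,,\qquad
\xi(\sigma)=\sigma-\eta(\sigma)=\Phi\big(\Psi(\sigma)-\epsilon\big)\,,\quad\sigma\geq0\,.
\]
We put $\xi(\sigma)=\xi_0$ for $\sigma<0$.
\end{definition}

Note that $G_0$ is continuous and nondecreasing, with $G_0(\xi_0)=-|f_0|$, $G_0(0^-)=0$, and $G_0\circ\Phi=F_0$.
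The inverse of any time change $\nu\,\id+\lambda F$ is admissible.

The first result is the main theorem of \cite{TW} (Theorem 1.2 there), together with its converse.
Physical dPMF dynamics are the weak solutions of \eqref{eq:pde} specified in Definition \ref{def:weak}.
That definition makes explicit two conventions about jumps.
Both are void when $F$ is continuous, and Section \ref{sec:weak} shows why they are needed otherwise.

\begin{theorem}\label{th:main}
Let $\Psi$ be admissible.

$(i)$ There is a unique function $G=G[\Psi]$ that extends $G_0$ and solves the quasi-renewal equation
\begin{equation}\label{eq:renewal}
G(\sigma)=\int_0^\infty H(\sigma,x)\,q_0(\dd x)+\int_{[0,\sigma]}H(\sigma-\tau,\Lambda)\,\dd G\big(\tau-\eta(\tau)\big)\,,\quad\sigma\geq0\,.
\end{equation}
It is continuous, nondecreasing, and $C^\infty$ on $(0,\infty)$.
It is the cumulative flux of the unique solution $q=q[\Psi]$ of the linear diffusion problem with backward delay $\eta$.

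$(ii)$ The function $\Psi$ is the inverse time change of a physical dPMF dynamics if and only if
\begin{equation}\label{eq:fixed}
\Psi(\sigma)=\sup_{0\leq\tau\leq\sigma}\big(\tau-\lambda G[\Psi](\tau)\big)/\nu\,,\qquad\sigma\geq0\,.
\end{equation}
The dynamics is then given by $p=q\circ\Phi$ and $F=G\circ\Phi$.
\end{theorem}

The second result contains Theorem 1.3 of \cite{TW}.

\begin{theorem}\label{th:local}
Suppose that near zero, $q_0$ has a density that vanishes at zero and is differentiable there, with $\partial_xq_0(0)/2<1/\lambda$.

$(i)$ There is $S_1\in(0,\infty]$ such that \eqref{eq:fixed} has a unique admissible solution on $[0,S_1]$ (on $[0,\infty)$ if $S_1=\infty$).
This solution is $C^1$, and $C^\infty$ for $\sigma>0$.
It satisfies $\Psi'>0$ on $[0,S_1)$, and $\Psi'(S_1)=0$ if $S_1<\infty$.

$(ii)$ If $S_1<\infty$, the solution has a unique continuation to $[S_1,S_1+\lambda\pi_1]$, where
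\begin{equation}\label{eq:pi}
\pi_1=\inf\Big\{u\geq0\ \Big|\ u>\int_0^\infty H(\lambda u,x)\,q(S_1,\dd x)\Big\}\,.
\end{equation}
This continuation is constant, and no continuation is constant on a longer interval.
If moreover $\Psi''(S_1^-)<0$, then $0<\pi_1<|q(S_1)|\leq1$.
\end{theorem}

We do not address global existence, which \cite{TW} quotes from \cite{ST}, or propagation of chaos.

\subsection{Methodology}

The time change, equation \eqref{eq:fixed}, and the idea of a contraction on intervals shorter than the delay are due to \cite{TW}.
So is the picture of a blowup as absorption without reset, which is developed further in \cite{ST}.
Our proof differs in three places.

First, we obtain \eqref{eq:renewal} by testing the weak equation against exponentials.
This is an analytic form of Wald's identity \cite{Wald}; transform methods have also been applied to the supercooled Stefan problem \cite{BH}.
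Together with the classical method of steps \cite{BC}, it replaces the renewal analysis.
It also shows that every weak solution has the form $q\circ\Phi$, whereas \cite{TW} considers only candidates of that form.

Second, we observe that before a blowup, the fixed-point map sends every admissible function to one with slope bounded below on a short interval.
No regularization is therefore needed.

Third, we compare every continuation with the one that has no resets.
The latter is smooth across $S_1$, so the sign of $\Psi''(S_1^-)$ gives $\pi_1>0$ with no computation.

\subsection{Structure}

Section \ref{sec:model} defines dPMF dynamics.
Section \ref{sec:linear} solves the linear problem and proves Theorem \ref{th:main}$(i)$.
Section \ref{sec:fixed} proves Theorem \ref{th:main}$(ii)$.
Section \ref{sec:local} proves Theorem \ref{th:local}.

\section{The delayed Poissonian dynamics}\label{sec:model}

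In this section, we recall the standard facts about Wiener processes that we use, and we state the weak form of \eqref{eq:pde}.

\subsection{Absorbed Wiener process}

Start a Wiener process with drift $-1$ from a finite measure $\mu$ on $(0,\infty)$, and absorb it at zero.
Let $P_\sigma\mu$ be the distribution on $(0,\infty)$ of the mass that survives at time $\sigma$.
Let $H(\sigma,\mu)=\int H(\sigma,x)\,\mu(\dd x)$ be the absorbed mass.
The maps $P_\sigma$ form a semigroup, and $\sigma\mapsto P_\sigma\mu$ is weakly continuous.

A \emph{test function} is a smooth function $\varphi$ on $[0,\infty)$ that is bounded along with its derivatives.
With $\Ld\varphi=\varphi''/2-\varphi'$ and $\pair{\mu}{\varphi}=\int\varphi\,\dd\mu$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\pair{P_\sigma\mu}{\varphi}+\varphi(0)H(\sigma,\mu)=\pair{\mu}{\varphi}+\int_0^\sigma\pair{P_a\mu}{\Ld\varphi}\,\dd a\,.
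\end{equation}
The first-passage density $h=\partial_\sigma H$ satisfies \cite[Section 3.5.C]{KS}
\begin{equation}\label{eq:h}
h(\sigma,x)=\frac{x\,e^{-(x-\sigma)^2/2\sigma}}{\sqrt{2\pi\sigma^3}}\,,\qquad
\int_0^\infty e^{-z\sigma}h(\sigma,x)\,\dd\sigma=e^{-\theta x}\,,
\end{equation}
where $\theta>0$ and $z=\theta+\theta^2/2$.
We set $h=H=0$ for $\sigma\leq0$, so that $h_\Lambda=h(\cdot,\Lambda)$ is $C^\infty$ on $\mathbb{R}$.
The function $H(\cdot,\mu)$ is continuous.
It is $C^\infty$ on $(0,\infty)$, because each $\sigma$-derivative of $h$ is bounded uniformly in $x$ for $\sigma$ in a compact subset of $(0,\infty)$.

\subsection{Weak formulation}\label{sec:weak}

Let $F$ be a nondecreasing c\`adl\`ag extension of $F_0$ to $[-\epsilon,\infty)$.
Let $(p(t))_{t\geq0}$ be a weakly c\`adl\`ag path of finite measures on $(0,\infty)$, with the convention $p(0^-)=p_0$.
The time change and the cumulative resets are
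\[
\Phi(t)=\nu t+\lambda F(t)\,,\qquad r(t)=F(t-\epsilon)+|f_0|\,,\qquad r(0^-)=0\,.
\]
We denote jumps by $\Delta$.
At a jump of $\Phi$, the active neurons receive a diffusive input of duration $\Delta\Phi(t)$ all at once.
As in \cite{TW}, neurons that reset at that instant take part.
The active population at the start of the jump, and its average over the jump, are thus
\[
p^*(t)=p(t^-)+\Delta r(t)\,\delta_\Lambda\,,\qquad
\bar p(t)=\int_0^1P_{v\Delta\Phi(t)}\,p^*(t)\,\dd v\,.
\]

\begin{definition}\label{def:weak}
The pair $(p,F)$ is a \emph{dPMF dynamics} if for all $t\geq0$ and all test functions $\varphi$,
\begin{equation}\label{eq:weak}
\pair{p(t)}{\varphi}+\varphi(0)F(t)=\pair{p_0}{\varphi}+\varphi(\Lambda)r(t)+\int_{[0,t]}\pair{\bar p(s)}{\Ld\varphi}\,\dd\Phi(s)\,.
\end{equation}
It is \emph{physical} if, in addition, for all $t\geq0$,
\begin{equation}\label{eq:phys}
u\leq H\big(\lambda u,p^*(t)\big)\qquad\text{whenever }0\leq u\leq\Delta F(t)\,.
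\end{equation}
\end{definition}

Time-dependent test functions are recovered from \eqref{eq:weak} by integrating by parts in $t$.
For continuous $F$, this is Definition 2.2 of \cite{TW}.
The two conventions at jumps deserve comment, although the proofs do not use what follows.

The first convention is the average $\bar p(s)$, in the manner of Vol'pert \cite{Volpert} and Marcus \cite{Marcus}.
The formula printed in \cite{TW} has $p(s^-)$ in its place, but this cannot be taken literally at a jump.
Consider a jump of size $\pi_1>0$ with no simultaneous reset, and suppose that $p(t^-)$ has a finite first moment.
With $p(s^-)$ in \eqref{eq:weak}, this moment would drop by $\lambda\pi_1|p(t^-)|$.
In the blowup solution constructed in \cite{TW}, it drops by the strictly smaller amount $\int_0^{\lambda\pi_1}|P_ap(t^-)|\,\dd a$.

The second convention is \eqref{eq:phys}.
It says that at each stage of an avalanche, the input delivered so far comes from neurons that have already spiked.
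It is the analog of the physical jump condition of \cite{DIRT,HLS}, and it is implicit in \cite{TW}; see also \cite{PT}.
Without it, \eqref{eq:fixed} can fail.
For example, take $p_0=\delta_1$, $f_0=0$, and $\lambda H(2,1)>2$.
By \eqref{eq:ito}, the choice $\Phi(t)=\max\{\sigma\mid\sigma-\lambda H(\sigma,1)\leq\nu t\}$ and $p(t)=P_{\Phi(t)}\delta_1$ solves \eqref{eq:weak} on $[0,\epsilon)$.
It has $\Phi(0)>2$, whereas \eqref{eq:fixed} gives $\Phi(0)=0$.

\section{Linear dynamics for a given time change}\label{sec:linear}

In this section, we fix an admissible $\Psi$ and prove Theorem \ref{th:main}$(i)$.
Given an extension $G$ of $G_0$, we write
\[
R(\sigma)=G(\xi(\sigma))+|f_0|\,,
\]
which vanishes for $\sigma<0$.
The function $\xi$ is nondecreasing and right-continuous.
Since $\Psi(\sigma)-\Psi(\xi(\sigma))=\epsilon$, the Lipschitz bound gives $\xi(\sigma)\leq\sigma-\nu\epsilon$ for $\sigma\geq0$.

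\subsection{Convolution equation}

By Fubini's theorem, \eqref{eq:renewal} reads
\begin{equation}\label{eq:conv}
G(\sigma)=H(\sigma,q_0)+(h_\Lambda*R)(\sigma)\,,\qquad\sigma\geq0\,.
\end{equation}

\begin{proposition}\label{prop:G}
Equation \eqref{eq:conv} has a unique solution $G$.
It is continuous and nondecreasing, and $G-H(\cdot,q_0)$ is $C^\infty$ on $[0,\infty)$ with all derivatives vanishing at zero.
The values of $G$ and $R$ up to time $S$ depend only on the values of $\Psi$ up to time $S$.
\end{proposition}

\begin{proof}
The equation forces $G(0)=0$.
Suppose that $G$ is determined, continuous, and nondecreasing on $[\xi_0,k\nu\epsilon]$ for some $k\geq0$.
Then $R$ is determined, nondecreasing, and right-continuous up to $(k+1)\nu\epsilon$.
So \eqref{eq:conv} determines $G$ up to that time, and $G$ is again continuous and nondecreasing.
This proves existence, uniqueness, and the last claim.
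Finally, $h_\Lambda$ and $R$ vanish on $(-\infty,0)$ and $h_\Lambda$ is $C^\infty$.
Hence $h_\Lambda*R$ is $C^\infty$ on $\mathbb{R}$ and vanishes on $(-\infty,0]$.
\end{proof}

\subsection{Linear problem}

The time-changed problem of \cite{TW} is
\[
\partial_\sigma q=\partial_xq+\partial_x^2q/2+R'(\sigma)\,\delta_\Lambda\,,\qquad q(\sigma,0)=0\,,\qquad G'(\sigma)=\partial_xq(\sigma,0)/2\,.
\]
We take it in weak form.
A \emph{solution of the linear problem} consists of a measurable, locally bounded path $q$ of finite measures on $(0,\infty)$ and a nondecreasing extension $G$ of $G_0$, such that for all $\sigma\geq0$ and all test functions,
\begin{equation}\label{eq:lin}
\pair{q(\sigma)}{\varphi}+\varphi(0)G(\sigma)=\pair{q_0}{\varphi}+\varphi(\Lambda)R(\sigma)+\int_0^\sigma\pair{q(\tau)}{\Ld\varphi}\,\dd\tau\,.
\end{equation}
The choice $\varphi=1$ gives conservation of probability:
\begin{equation}\label{eq:mass}
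|q(\sigma)|+G(\sigma)-G(\xi(\sigma))=1\,.
\end{equation}

\begin{proposition}\label{prop:lin}
The linear problem has a unique solution.
Its flux $G$ is the solution of \eqref{eq:conv}, and
\begin{equation}\label{eq:duhamel}
q(\sigma)=P_\sigma q_0+\int_{[0,\sigma]}P_{\sigma-\tau}\delta_\Lambda\,\dd R(\tau)\,.
\end{equation}
\end{proposition}

\begin{proof}
We prove $(i)$ existence and $(ii)$ uniqueness.

$(i)$ Define $G$ by \eqref{eq:conv} and $q$ by \eqref{eq:duhamel}.
Write \eqref{eq:ito} for $\delta_\Lambda$ at time $\sigma-\tau$, integrate against $\dd R(\tau)$, and add \eqref{eq:ito} for $q_0$ at time $\sigma$.
By Fubini's theorem, the result is \eqref{eq:lin}.

$(ii)$ Let $(q,G)$ be any solution.
By \eqref{eq:mass}, $|q|\leq1$ and $G(\sigma)\leq1+G(\sigma-\nu\epsilon)$, so $G$ and $R$ grow at most linearly.
Take $\varphi(x)=e^{-\theta x}$ with $\theta>0$, for which $\Ld\varphi=z\varphi$ with $z=\theta+\theta^2/2$.
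Then $m(\sigma)=\pair{q(\sigma)}{\varphi}$ satisfies
\begin{equation}\label{eq:m}
m(\sigma)+G(\sigma)=\pair{q_0}{\varphi}+e^{-\theta\Lambda}R(\sigma)+z\int_0^\sigma m(\tau)\,\dd\tau\,.
\end{equation}
Take the Laplace transform in $\sigma$ at this same value $z$.
The two terms containing $m$ cancel, leaving
\[
\widehat G(z)=\pair{q_0}{\varphi}/z+e^{-\theta\Lambda}\widehat R(z)\,.
\]
By \eqref{eq:h}, the right side is the transform of $H(\cdot,q_0)+h_\Lambda*R$.
As $z>0$ is arbitrary, \eqref{eq:conv} holds almost everywhere.
It holds everywhere because its right side is continuous, $G$ is monotone, and $G(0^-)=0$.
So $G$ and $R$ are unique by Proposition \ref{prop:G}.
By Gr\"onwall's lemma, \eqref{eq:m} then determines $m$ for every $\theta$, and hence determines $q$.
\end{proof}

This completes the proof of Theorem \ref{th:main}$(i)$.
We record two consequences of \eqref{eq:duhamel}.
First, $q$ is weakly c\`adl\`ag with jumps $\Delta R(\sigma)\,\delta_\Lambda$, where $q(0^-)=q_0$.
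Second, for $0\leq S\leq\sigma$,
\begin{equation}\label{eq:restart}
\begin{aligned}
q(\sigma)&=P_{\sigma-S}\,q(S)+\int_{(S,\sigma]}P_{\sigma-\tau}\delta_\Lambda\,\dd R(\tau)\,,\\
G(\sigma)&=G(S)+H\big(\sigma-S,q(S)\big)+\int_{(S,\sigma]}H(\sigma-\tau,\Lambda)\,\dd R(\tau)\,.
\end{aligned}
\end{equation}
The first line is the semigroup property.
The second follows by taking masses in the first, since $|q|+G-R$ is constant.

\section{Fixed-point characterization}\label{sec:fixed}

In this section, we prove Theorem \ref{th:main}$(ii)$.
Given an admissible $\Psi$, we set
\[
\psi=\psi[\Psi]=(\id-\lambda G[\Psi])/\nu\,,
\]
which is continuous with $\psi(0)=0$.

When $\Psi$ is unbounded, the level sets $\{\Psi=t\}=[\Phi(t^-),\Phi(t)]$, $t\geq0$, partition $[0,\infty)$.
The link between the two time scales is the following rule for filling these sets:
\begin{equation}\label{eq:fill}
q\big(\Phi(t^-)+a\big)=P_ap^*(t)\,,\qquad G\big(\Phi(t^-)+a\big)=F(t^-)+H\big(a,p^*(t)\big)\,,
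\end{equation}
for $0\leq a\leq\Delta\Phi(t)$.
If \eqref{eq:fill} holds, then $\bar p(t)$ is the mean of $q$ over $\{\Psi=t\}$.
Since $\Psi$ maps Lebesgue measure to $\dd\Phi$, we then have
\begin{equation}\label{eq:subst}
\int_0^{\Phi(t)}\pair{q(\tau)}{\Ld\varphi}\,\dd\tau=\int_{[0,t]}\pair{\bar p(s)}{\Ld\varphi}\,\dd\Phi(s)\,.
\end{equation}

\begin{proposition}\label{prop:equiv}
An unbounded admissible $\Psi$ is the inverse time change of a dPMF dynamics if and only if $\psi(\Phi(t))=t$ for all $t\geq0$.
In that case, the solution $(q,G)$ of the linear problem satisfies $p=q\circ\Phi$, $F=G\circ\Phi$, and \eqref{eq:fill}.
\end{proposition}

\begin{proof}
We prove $(i)$ necessity and $(ii)$ sufficiency.

$(i)$ Given a dPMF dynamics $(p,F)$, \emph{define} $q$ and $G$ by \eqref{eq:fill}, with $G=G_0$ on $[\xi_0,0)$.
Let $\sigma=\Phi(t^-)+a$ with $t=\Psi(\sigma)$.
Take the left limit of \eqref{eq:weak} at $t$, which is a trivial identity if $t=0$, and add \eqref{eq:ito} for $p^*(t)$ at time $a$.
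In view of \eqref{eq:subst}, this gives
\begin{equation}\label{eq:filled}
\pair{q(\sigma)}{\varphi}+\varphi(0)G(\sigma)=\pair{p_0}{\varphi}+\varphi(\Lambda)r(\Psi(\sigma))+\int_0^\sigma\pair{q(\tau)}{\Ld\varphi}\,\dd\tau\,.
\end{equation}
At $\sigma=\Phi(t)$, the right side equals that of \eqref{eq:weak}.
So the measures $q(\Phi(t))+G(\Phi(t))\delta_0$ and $p(t)+F(t)\delta_0$ on $[0,\infty)$ coincide, that is, $q\circ\Phi=p$ and $G\circ\Phi=F$.
It follows that $G$ is nondecreasing and that $r\circ\Psi=R$.
Thus \eqref{eq:filled} is \eqref{eq:lin}, and $(q,G)$ is the solution of the linear problem.
The identity $\Phi=\nu\,\id+\lambda G\circ\Phi$ now reads $\psi\circ\Phi=\id$.

$(ii)$ Let $(q,G)$ solve the linear problem, and define the c\`adl\`ag paths $p=q\circ\Phi$ and $F=G\circ\Phi$.
Then $R=r\circ\Psi$, and the hypothesis gives $\Phi=\nu\,\id+\lambda F$.
At $S=\Phi(t^-)$, we have $q(S^-)=p(t^-)$, $\Delta R(S)=\Delta r(t)$, and $G(S)=F(t^-)$.
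In particular, $q(S)=p^*(t)$.
As $R$ is constant on $\{\Psi=t\}$, \eqref{eq:restart} gives \eqref{eq:fill}.
By \eqref{eq:subst}, equation \eqref{eq:lin} at $\sigma=\Phi(t)$ is then \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}$(ii)$]
For any dPMF dynamics and $\sigma=\Phi(t^-)+\lambda u$ with $0\leq u\leq\Delta F(t)$, \eqref{eq:fill} gives
\begin{equation}\label{eq:gap}
\psi(\sigma)-\Psi(\sigma)=\frac{\lambda}{\nu}\Big(u-H\big(\lambda u,p^*(t)\big)\Big)\,.
\end{equation}
Hence the dynamics is physical if and only if $\psi\leq\Psi$ on $[0,\infty)$.

Suppose that it is physical, and let $t=\Psi(\sigma)$.
For $0\leq\tau\leq\sigma$, we have $\psi(\tau)\leq\Psi(\tau)\leq t$.
By \eqref{eq:gap} with $u=0$, the value $t$ is attained at $\tau=\Phi(t^-)$.
This is \eqref{eq:fixed}.

Conversely, suppose that \eqref{eq:fixed} holds.
If $\Psi$ were bounded, then $\xi$ would be bounded, and so would $G$ by \eqref{eq:mass}.
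This would give $\Psi\geq\psi\to\infty$, a contradiction.
So $\Psi$ is unbounded and $\Phi(t)=\inf\{\sigma\geq0\mid\psi(\sigma)>t\}$ for $t\geq0$.
By continuity, $\psi(\Phi(t))=t$.
Proposition \ref{prop:equiv} provides a dPMF dynamics, which is physical because $\psi\leq\Psi$.
\end{proof}

\section{Local solutions and their blowups}\label{sec:local}

In this section, we prove Theorem \ref{th:local}, whose hypothesis on $q_0$ is in force throughout.
A \emph{solution on $[0,S]$} is the restriction to $[\xi_0,S]$ of an admissible function that satisfies \eqref{eq:fixed} on $[0,S]$.
By Proposition \ref{prop:G} and \eqref{eq:duhamel}, it determines $G$, $\psi$, and $q$ up to time $S$.

\subsection{Initial slope and continuation without reset}

\begin{proposition}\label{prop:slope}
For every admissible $\Psi$, the function $\psi$ is $C^1$ on $[0,\infty)$ and $C^\infty$ on $(0,\infty)$, with $\nu\psi'(0)=1-\lambda\,\partial_xq_0(0)/2>0$.
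\end{proposition}

\begin{proof}
By Proposition \ref{prop:G}, it is enough to show that $\int h(\sigma,x)\,q_0(\dd x)\to\partial_xq_0(0)/2$ as $\sigma\downarrow0$.
Choose $b>0$ such that $q_0(x)/x$ is bounded on $(0,b)$.
The range $x\geq b$ does not contribute, because $h(\sigma,x)\to0$ uniformly there.
With $x=y\sqrt\sigma$, the rest of the integral is
\begin{equation}\label{eq:slope}
\int_0^{b/\sqrt\sigma}\frac{q_0(y\sqrt\sigma)}{y\sqrt\sigma}\,\frac{y^2e^{-(y-\sqrt\sigma)^2/2}}{\sqrt{2\pi}}\,\dd y\,,
\end{equation}
which tends to $\partial_xq_0(0)/2$ by dominated convergence.
\end{proof}

At zero, $\psi$ is exactly as smooth as $H(\cdot,q_0)$, and $C^1$ is all that holds in general.
Indeed, for $q_0(x)=cx$ near zero, \eqref{eq:slope} equals $c/2+c\sqrt{2\sigma/\pi}+O(\sigma)$.

Given a solution on $[0,S]$, extend it as a constant beyond $S$, and let $\psi_S$ be the associated function $\psi$.
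Proposition \ref{prop:slope} applies to this extension, so $\psi_S$ is smooth across $S$ if $S>0$.
The extension has no resets after $S$.
Hence \eqref{eq:restart} gives, for $\sigma\geq S$,
\begin{equation}\label{eq:free}
\psi_S(\sigma)=\psi(S)+\Big(\sigma-S-\lambda H\big(\sigma-S,q(S)\big)\Big)/\nu\,.
\end{equation}
For any other admissible extension, \eqref{eq:restart} gives the comparison
\begin{equation}\label{eq:cmp}
\psi(\sigma)=\psi_S(\sigma)-\frac{\lambda}{\nu}\int_S^\sigma h_\Lambda(\sigma-\tau)\big(R(\tau)-R(S)\big)\,\dd\tau\ \leq\ \psi_S(\sigma)\,.
\end{equation}

\subsection{Contraction before the blowup}

\begin{proposition}\label{prop:step}
Let $\Psi$ be a solution on $[0,S]$, $S\geq0$, with $\Psi(S)=\psi(S)$ and $\psi_S'(S)>0$.
For all small enough $a>0$, it has a unique extension to a solution on $[0,S+a]$.
This extension satisfies $\Psi=\psi$ and $\psi'>0$ on $[S,S+a]$.
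\end{proposition}

\begin{proof}
We show $(i)$ that the supremum in \eqref{eq:fixed} can be dropped and $(ii)$ that the resulting map contracts.
Let $T=\Psi(S)$ and $\delta=\psi_S'(S)/3$.
Take $a<\nu\epsilon$ so small that
\[
\psi_S'\geq2\delta\ \text{ on }[S,S+a]\,,\qquad K=\frac{\lambda}{\nu}\sup_{[0,a]}h_\Lambda\leq\frac{\delta}{4}\,.
\]

$(i)$ For $T\leq t<T+\epsilon$, the nondecreasing function $t\mapsto G(\Phi(t-\epsilon))$ is determined by the given solution.
Let $\rho$ be its Stieltjes measure on $(T,T+\epsilon)$.
By \eqref{eq:mass}, $|\rho|\leq G(S)-G(\xi(S))\leq1$.
Every admissible extension stays below $T+\epsilon$ on $[S,S+a]$, so that
\begin{equation}\label{eq:rho}
R(\tau)-R(S)=\rho\big((T,\Psi(\tau)]\big)\,,\qquad S\leq\tau\leq S+a\,.
\end{equation}
Differentiating \eqref{eq:cmp} yields, on this interval,
\[
\psi'(\sigma)=\psi_S'(\sigma)-\frac{\lambda}{\nu}\int_{(S,\sigma]}h_\Lambda(\sigma-\tau)\,\dd R(\tau)\geq2\delta-K\geq\delta\,.
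\]
Also $\psi'\leq1/\nu$, since $G$ is nondecreasing.
Thus for \emph{every} admissible extension, the restriction of $\psi$ to $[S,S+a]$ lies in the set $\mathcal{C}$ of functions that start at $T$ and have difference quotients in $[\delta,1/\nu]$.
As $T=\sup_{[0,S]}\psi$, equation \eqref{eq:fixed} on $[S,S+a]$ reduces to $\Psi=\psi[\Psi]$, and all its solutions lie in $\mathcal{C}$.

$(ii)$ The set $\mathcal{C}$ is nonempty and complete for the uniform norm, and its elements define admissible extensions.
Let $\Psi_1,\Psi_2\in\mathcal{C}$ be at distance $d$.
A level $t$ can lie between $\Psi_1(\tau)$ and $\Psi_2(\tau)$ only if $|\Psi_1(\tau)-t|\leq d$, which confines $\tau$ to an interval of length at most $2d/\delta$.
By \eqref{eq:rho} and Fubini's theorem,
\[
\int_S^{S+a}|R_1(\tau)-R_2(\tau)|\,\dd\tau\leq2d\,|\rho|/\delta\leq2d/\delta\,.
\]
Then \eqref{eq:cmp} gives $\|\psi[\Psi_1]-\psi[\Psi_2]\|_\infty\leq2Kd/\delta\leq d/2$.
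The Banach fixed-point theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}$(i)$]
Call $S$ \emph{regular} if there is exactly one solution on $[0,S]$, and it satisfies $\Psi=\psi$ and $\psi'>0$ on $[0,S]$.
Let $S_1$ be the supremum of those $S$ for which every point of $[0,S]$ is regular.
Zero is regular by Proposition \ref{prop:slope}, so $S_1>0$ by Proposition \ref{prop:step}.
The solutions on $[0,S]$, $S<S_1$, extend one another and define the unique solution on $[0,S_1)$.

If $S_1<\infty$, this Lipschitz function extends by continuity to the unique solution on $[0,S_1]$, with $\Psi=\psi$ and $\psi'(S_1)\geq0$.
If $\psi'(S_1)$ were positive, $S_1$ would be regular and Proposition \ref{prop:step} would contradict its definition.
So $\Psi'(S_1)=0$.
The smoothness of $\Psi=\psi$ follows from Proposition \ref{prop:slope}.
\end{proof}

\subsection{Resolution of the blowup}

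\begin{proof}[Proof of Theorem \ref{th:local}$(ii)$]
Let $T_1=\Psi(S_1)=\psi(S_1)$ and $U_1=S_1+\lambda\pi_1$.
By \eqref{eq:free}, the definition \eqref{eq:pi} of $\pi_1$ says that
\[
U_1=\inf\{\sigma\geq S_1\mid\psi_{S_1}(\sigma)>T_1\}\,,
\]
which is finite because $H\leq1$.
By \eqref{eq:cmp}, every admissible extension satisfies $\psi\leq\psi_{S_1}\leq T_1$ on $[S_1,U_1]$.
The right side of \eqref{eq:fixed} therefore equals $T_1$ on this interval, whatever the extension.
So the constant $T_1$ is a solution there, and the only one.
A solution that stayed constant beyond $U_1$ would satisfy $\psi_{S_1}=\psi\leq T_1$ beyond $U_1$, contrary to the definition of $U_1$.

Suppose finally that $\Psi''(S_1^-)<0$.
The function $\psi_{S_1}$ is smooth across $S_1$ and equals $\Psi$ to the left of $S_1$.
Hence $\psi_{S_1}'(S_1)=0$ and $\psi_{S_1}''(S_1)<0$.
So $S_1$ is a strict local maximum of $\psi_{S_1}$, and $\pi_1>0$.
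By continuity, $\pi_1=H(\lambda\pi_1,q(S_1))$.
Since $H(\lambda\pi_1,x)<1$ for all $x>0$, it follows that $\pi_1<|q(S_1)|$, and $|q(S_1)|\leq1$ by \eqref{eq:mass}.
\end{proof}

\end{document}
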